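\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper, total={5.75in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddbar}{\ii\partial\bar\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[A Kobayashi--Ochiai Theorem for Foliations]{A Kobayashi--Ochiai Theorem for Foliations and Its Converse for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32M25, 32H04, 32H25, 37F75}
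\keywords{Singular holomorphic foliation, Meromorphic extension, Schwarz lemma, Polynomial vector field}

\begin{abstract}
Kobayashi and Ochiai proved that a non-degenerate equidimensional holomorphic map from an algebraic variety to a variety of general type is rational. We extend this to maps between algebraic foliations. It suffices that the target be of adjoint general type, a condition in which the canonical bundle of the foliation may compensate for that of the variety. The dimension, the rank and the singularities of the foliations are arbitrary. For projective surfaces we prove that the condition is also necessary, which determines all the foliations that receive a transcendental map from an algebraic one. We obtain the same dichotomy in the affine plane, and deduce that every holomorphic equivalence between polynomial foliations of $\CC^2$ is polynomial, except for fibrations and Riccati foliations with fiber $\CC$ or~$\CC^*$.
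\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Let $V$ be a smooth irreducible complex quasi-projective variety, and let $\F$ be an algebraic foliation on it, possibly singular. We call $(V,\F)$ a \emph{foliated variety}. A \emph{morphism} to it from a foliated variety $(U,\G)$ of the same dimension is a holomorphic, or meromorphic, map $\varphi$ from $U$ to $V$, generically of maximal rank, such that $\varphi^*\F=\G$. No growth condition is imposed, and the morphism is \emph{transcendental} if it is not a rational map. There are classical examples:
\begin{itemize}
\item the automorphism $(x,y)\mapsto(x,y\exp x)$ of $\CC^2$ pulls back the foliation $\dd y=0$ to the foliation $\dd y+y\,\dd x=0$;
\item Serre's biholomorphism between $\CC^*\times\CC^*$ and a bundle of affine lines over an elliptic curve \cite[Ch.~VI]{Hartshorne} turns a linear foliation into a fibration.
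\end{itemize}
The problem we study is that of deciding \emph{which foliated varieties are the target of a transcendental morphism}.

If the foliations are disregarded, the basic result is due to Kobayashi and Ochiai \cite{KO}, after Griffiths \cite{Griffiths}, and, for non-compact $V$, to Sakai \cite{Sakai}: there are no transcendental morphisms if $V$ is of (logarithmic) general type. This gives no information about foliations of $\PP^n$ or $\CC^n$. One would like the positivity of the canonical bundle $K_\F$ of the foliation to play the role of that of $K_V$. To our knowledge, it was not known that it can, even for foliations of $\PP^2$ with reduced singularities.

The appropriate condition involves both bundles. We say that $(V,\F)$ is of \emph{adjoint general type} if, for some $a\geq1$ and $b\geq0$, a generically finite map is defined by those sections of $aK_V+bK_\F$ which stay holomorphic after any blow-up and have logarithmic poles at infinity (see Section~\ref{sec:tensors}). For projective surfaces, this is the class of foliations of adjoint dimension two introduced by Pereira and Svaldi~\cite{PS}.

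\begin{theorem}\label{thm:main}
Let $(V,\F)$ be of adjoint general type, and let $\overline V$ be a projective compactification of $V$. Let $\G$ be a singular holomorphic foliation on a connected complex manifold $M$, and let $Z\subsetneq M$ be a closed analytic subset. Then every morphism from $(M\setminus Z,\G)$ to $(V,\F)$ extends to a meromorphic map $M\dashrightarrow\overline V$. In particular, every morphism from a foliated variety to $(V,\F)$ is rational.
\end{theorem}

Thus, unlike in Serre's example, such a $V$ has only one quasi-projective structure for which $\F$ is algebraic. For canonical singularities, the hypothesis is a numerical one.

\begin{corollary}\label{cor:canonical}
Let $\F$ be a foliation with canonical singularities on a projective manifold $X$. If $K_\F$ is big or, more generally, if $aK_X+bK_\F$ is big for some $a,b\geq0$, then every morphism from a foliated variety to $(X,\F)$ is rational.
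\end{corollary}

For projective surfaces, Theorem~\ref{thm:main} has a converse, and the problem is completely solved.

\begin{theorem}\label{thm:surfaces}
For a foliation $\F$ on a smooth projective surface $X$, the following are equivalent:
\begin{enumerate}
\item every morphism from a foliated variety to $(X,\F)$ is rational;
\item $(X,\F)$ is of adjoint general type;
\item $\F$ is of general type, or is birationally equivalent to a Hilbert modular foliation, or has Kodaira dimension one and an Iitaka fibration of genus at least two.
\end{enumerate}
\end{theorem}

Here, a Hilbert modular foliation is one of the two natural foliations on the quotient of the bidisk by an irreducible lattice. We do not claim a converse in higher dimensions.

Friedland and Milnor \cite{FM} conjectured, and Cantat and Dujardin \cite{CD} proved, that holomorphically conjugate H\'enon maps of $\CC^2$ are polynomially conjugate. We can answer the corresponding question for foliations. Call a polynomial foliation $\F$ of $\CC^2$ \emph{elementary} if there is a pencil of curves in $\CC^2\setminus\sing(\F)$, whose general member has $\CC$ or $\CC^*$ as its normalization, such that $\F$ is either this pencil, or a Riccati foliation with respect to it for which the punctures trace invariant curves (see Section~\ref{sec:plane}).

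\begin{theorem}\label{thm:plane}
Let $\F$ be a polynomial foliation of $\CC^2$, and let $V=\CC^2\setminus\sing(\F)$. If $\F$ is not elementary, $(V,\F)$ is of adjoint general type. If $\F$ is elementary, $(V,\F)$ is the target of a transcendental morphism.
\end{theorem}

\begin{corollary}\label{cor:plane}
Let $\F$ and $\G$ be polynomial foliations of $\CC^2$, with $\F$ not elementary. Every holomorphic automorphism of $\CC^2$ that maps $\G$ to $\F$ is a polynomial automorphism.
\end{corollary}

In particular, a single transcendental symmetry forces a polynomial foliation to be elementary. When the symmetry belongs to a holomorphic flow tangent to the foliation, conclusions of this kind, with precise normal forms, were obtained by Brunella \cite{BrComplete} and Bustinduy~\cite{Bustinduy}.

Theorem~\ref{thm:main} rests on a Schwarz lemma, proved by Ahlfors's method \cite{Ahlfors} with a singular metric in the manner of Carlson and Griffiths \cite{CG}. The difficulty comes from the singularities of $\F$, near which a holomorphic section of $K_\F$ need not be bounded when measured along the leaves. The same difficulty is present in the study of entire leaves. There, it was overcome by McQuillan \cite{McDioph} for surfaces, by repeatedly blowing up reduced singularities, and by Gasbarri, Pacienza and Rousseau \cite{GPR} for some classes of singularities in codimension one. Like McQuillan, we use a long tower of blow-ups, but we neither reduce the singularities of $\F$ nor rely on any local model for them. The loss along the leaves at one floor of our tower is bounded by the logarithmic Jacobian of the next, and the factor $K_V$ absorbs the product of these Jacobians. On average, the loss is thus arbitrarily small (Proposition~\ref{prop:tower}).

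Section~\ref{sec:background} gathers definitions and known facts. The estimate near the singularities is obtained in Section~\ref{sec:estimate}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:canonical} are deduced from it in Section~\ref{sec:schwarz}. Theorem~\ref{thm:surfaces} is proved in Section~\ref{sec:surfaces}, and Theorem~\ref{thm:plane} and Corollary~\ref{cor:plane} in Section~\ref{sec:plane}.

\section{Background material on foliations and their pluricanonical tensors}\label{sec:background}

\subsection{On foliations and their morphisms}
A foliation $\F$ of rank $r\geq1$ on a manifold of dimension $n$ is given by a saturated involutive subsheaf $T_\F$ of the tangent sheaf, of rank $r$. Its singular set has codimension at least two, and $K_\F=(\det T_\F)^*$. An $r$-form $\eta$ restricts to a section $\eta|_\F$ of $K_\F$, and, near a regular point, every section arises in this way. An algebraic foliation induces one on every smooth birational model, and we keep the same name for it.

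Morphisms are defined as in the introduction also when the source is just a connected complex manifold $M$ with a singular holomorphic foliation. Meromorphic maps are taken in Remmert's sense: the graph is an analytic subset of $M\times V$, proper over $M$. A morphism is thus holomorphic outside a set of codimension two. It lifts to a morphism to $V'$ for every proper birational morphism $V'\to V$.

If $E$ is a reduced divisor, $E^{\tr}$ will be the sum of its components that are not invariant by $\F$. Let $E$ have simple normal crossings in a projective manifold $Y$, and let $\I$ be the sheaf of rational sections of $K_\F$ obtained by restricting the sections of $\Omega^r_Y(\log E)$. We have
\begin{equation}\label{eq:hull}
\I^{**}=\OO_Y(K_\F+E^{\tr}).
\end{equation}
It suffices to check this at a general point of a component $\{x=0\}$ of $E$. There, the restriction of $\dd x/x$ to the leaves is holomorphic if the component is invariant, and has a simple pole if it is not.

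\subsection{Regular tensors}\label{sec:tensors}
A \emph{model} of $V$ is a projective manifold $X$ with a reduced simple normal crossing divisor $D$ and a proper birational morphism $X\setminus D\to V$. An \emph{$(a,b)$-tensor} is a rational section of $aK_V+bK_\F$. It can be written as
\[
h\cdot(\dd x_1\wedge\dots\wedge\dd x_n)^{\otimes a}\otimes(\dd x_1\wedge\dots\wedge\dd x_r)|_\F^{\otimes b},
\]
with $h,x_i\in\CC(V)$. Hence it makes sense on every model, and has a meromorphic pull-back under every morphism. It is \emph{regular} if, on every model $(X,D)$, it is a holomorphic section of
\[
a(K_X+D)+b(K_\F+D^{\tr}).
\]
This condition concerns orders along divisors, so that, if it holds on a model, it holds on every model dominated by it. The foliated variety is of \emph{adjoint general type} if, for some $a\geq1$ and $b\geq0$, there are regular $(a,b)$-tensors $\sigma_0,\dots,\sigma_N$ for which the map $(\sigma_0:\dots:\sigma_N)$ is generically finite onto its image.

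A foliation on a projective manifold $X$ has \emph{canonical singularities} if, for every birational morphism $\pi:X'\to X$ from a projective manifold, $K_{\pi^*\F}-\pi^*K_\F$ is effective. In this case all the sections of $aK_X+bK_\F$ are regular.

\subsection{Logarithmic metrics}
Where $\F$ is regular, a Hermitian metric $\omega$ induces a metric on $K_V$ and, by restriction to $T_\F$, one on $K_\F$. We write $|\sigma|_\omega$ for the resulting norm of a tensor, and $\|\sigma\|_\omega^2=\sum_i|\sigma_i|^2_\omega$ for a tuple of tensors. The \emph{weight} of an $(a,b)$-tensor is $w=an+br$. At every point, and for $\lambda>0$,
\begin{equation}\label{eq:monotone}
\omega\leq\lambda\omega'\quad\Longrightarrow\quad|\sigma|^2_{\omega'}\leq\lambda^w|\sigma|^2_\omega.
\end{equation}
Let $E=\sum E_i$ be a simple normal crossing divisor in a projective manifold $Y$. A \emph{logarithmic metric} is the restriction to $Y\setminus E$ of a smooth Hermitian metric on the bundle $T_Y(-\log E)$. Any two of them are comparable. A \emph{boundary function} is a function $\rho=\prod|s_i|$, where $s_i$ is the canonical section of $\OO(E_i)$, measured in a smooth metric for which $|s_i|\leq1$. The letter $C$ will denote constants that may change from one line to the next.

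\subsection{On foliated surfaces}\label{sec:facts}
We refer to \cite{BGF} for the following. Let $\F$ be a foliation on a smooth projective surface $X$. By Seidenberg's theorem, we may suppose, after some blow-ups, that its singularities are reduced. A further blow-up keeps them so, and its exceptional curve is invariant. This curve appears in $K_{\pi^*\F}-\pi^*K_\F$ with coefficient one if the center is a regular point, and zero otherwise. In particular, reduced singularities are canonical. If $\F$ has a rational first integral, it is a fibration. For a non-invariant curve $\Phi$, the number $K_\F\cdot\Phi+\Phi^2$ counts the tangencies with $\F$: it is non-negative, and vanishes exactly when $\Phi$ is transverse to $\F$. The foliation is \emph{Riccati} (respectively, \emph{turbulent}) if it is transverse to the general fiber of a rational (respectively, elliptic) fibration.

We will use three results from the birational classification of Brunella, McQuillan and Mendes \cite{BGF,McCanonical,Mendes}.

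\begin{itemize}
\item[(F1)] If $K_\F$ is not pseudoeffective, $\F$ is a rational fibration (Miyaoka; see \cite[Ch.~7]{BGF}).

\item[(F2)] Suppose that $K_\F$ is pseudoeffective and that the positive part of its Zariski decomposition is numerically trivial. Then the support of its negative part is invariant, and is contracted by a birational morphism $X\to X_0$ onto a normal projective surface. There is a smooth projective surface $S$ and a cyclic Galois cover $S\to X_0$, \'etale outside a finite set, on which the foliation is generated by a holomorphic vector field $v$ with isolated zeros. The Galois group acts faithfully on the line $\CC v$ (McQuillan \cite[Fact~IV.3.3]{McCanonical}; see also \cite[Sect.~2]{PS}).

\item[(F3)] If $\F$ is as in the third item of Theorem~\ref{thm:surfaces}, then $aK_X+bK_\F$ is big for some $a\geq1$ and $b\geq0$. Otherwise, $\F$ is the image, under a dominant rational map, of a rational or elliptic fibration, of a Riccati or turbulent foliation, or of a linear foliation on an abelian surface (Pereira and Svaldi \cite[Table~1]{PS}).
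\end{itemize}

Statement (F2) is usually given for relatively minimal models. It persists under blow-ups, since the new curve either joins the negative part or lies over zeros of $v$, in which case $v$ lifts. In \cite{PS}, (F3) is phrased in terms of positive combinations of $K_\F$ and $N^*_\F=K_X-K_\F$. The above form follows by adding a multiple of $K_\F$, which is pseudoeffective in the three cases.

\section{An estimate near the singularities}\label{sec:estimate}

In this section, $(V,\F)$ is of adjoint general type, and $\sigma_0,\dots,\sigma_N$ are non-zero regular $(a,b)$-tensors, with $a\geq1$, defining a generically finite map $g$. From them, we will construct tensors that are small with respect to a logarithmic metric.

By Hironaka's theorem, there is a model $(Y_0,D_0)$ on which $g$ is a morphism, and a simple normal crossing divisor $E_0\supset D_0$ whose complement is identified with an open subset $V^\circ\subset V$ where $\F$ is regular. Let $\rho_0$ be a boundary function for $E_0$. A \emph{modification} will be a birational morphism $Y\to Y_0$ from a projective manifold, which is an isomorphism over $V^\circ$, and for which $E=Y\setminus V^\circ$ is a simple normal crossing divisor. Together with the preimage of $D_0$, it is a model of $V$. Therefore each $\sigma_i$ is a holomorphic section of $a(K_Y+E)+b(K_\F+E^{\tr})$.

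\subsection{A tower of modifications}

\begin{proposition}\label{prop:tower}
For every $\epsilon>0$ there is a modification $Y\to Y_0$ such that, for a logarithmic metric $\omega_Y$,
\[
\|\sigma\|_{\omega_Y}\leq C\rho_0^{-\epsilon}\quad\text{on }V^\circ.
\]
\end{proposition}

\begin{proof}
We define modifications $Y_0\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$, with boundaries $E_0,E_1,E_2,\dots$, inductively. Let $\I_j$ be the sheaf of restrictions to $\F$ of the sections of $\Omega^r_{Y_j}(\log E_j)$. It is the product of the invertible sheaf $\I_j^{**}$ by an ideal, which is trivial on $V^\circ$. Let $Y_{j+1}\to Y_j$ be a principalization of this ideal, so that \emph{$\I_j\cdot\OO_{Y_{j+1}}$ is invertible}.

Logarithmic forms pull back to logarithmic forms. We may thus choose logarithmic metrics $\omega_j$ for $(Y_j,E_j)$ with $\omega_0\leq\omega_1\leq\cdots$ on $V^\circ$. Let $|\cdot|_j$ be the associated norms, and let
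\[
d_j=\frac12\log\frac{\omega_{j+1}^n}{\omega_j^n}\geq0.
\]
Let us show that, \emph{for $0\leq j<m$, we have, on $V^\circ$,}
\begin{equation}\label{eq:floor}
\log\|\sigma\|_m\leq C+b\,d_j-a\,(d_{j+1}+\dots+d_{m-1}).
\end{equation}

By compactness, it is enough to do so near each point of $Y_{j+1}$. Let $\theta'_1,\dots,\theta'_n$ be a frame of $\Omega^1_{Y_{j+1}}(\log E_{j+1})$ near this point, and let $\theta_1,\dots,\theta_n$ be the pull-back of a frame of $\Omega^1_{Y_j}(\log E_j)$. We have $\theta=T\theta'$ for a holomorphic matrix $T$. The modulus of $J=\det T$ is comparable to $\exp(-d_j)$.

By Jacobi's identity, each $r\times r$ minor of $T^{-1}$ is, up to sign, a minor of $T$ divided by $J$. Thus each form $J\,\theta'_{i_1}\wedge\dots\wedge\theta'_{i_r}$ is a holomorphic combination of the forms $\theta_{k_1}\wedge\dots\wedge\theta_{k_r}$. After restricting to $\F$, we get $J\,\I_{j+1}\subset\I_j\cdot\OO_{Y_{j+1}}$. The right-hand side is invertible, hence reflexive, and so
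\[
J\,\I_{j+1}^{**}\subset\I_j\cdot\OO_{Y_{j+1}}.
\]
The sections of the right-hand side are locally bounded in the norm $|\cdot|_j$, because restriction to the leaves does not increase the norm of a form. Consequently, a local generator $\eta$ of $\I_{j+1}^{**}$ satisfies
\[
|\eta|_m\leq|\eta|_j\leq C\exp(d_j).
\]
On the other hand, for $\Theta=\theta'_1\wedge\dots\wedge\theta'_n$, the norm $|\Theta|_{j+1}$ is bounded, and
\[
|\Theta|_m=|\Theta|_{j+1}\exp(-d_{j+1}-\dots-d_{m-1}).
\]
By (\ref{eq:hull}), each $\sigma_i$ is a holomorphic multiple of $\Theta^{\otimes a}\otimes\eta^{\otimes b}$. This proves (\ref{eq:floor}).

Let $m\geq2$. Multiply (\ref{eq:floor}) for $j=0$ by $b$. For each $j=1,\dots,m-1$, discard the last term of (\ref{eq:floor}), which is non-positive, and multiply by $a$. In the sum of these inequalities, $d_1,\dots,d_{m-1}$ cancel out, leaving
\[
\bigl(b+a(m-1)\bigr)\log\|\sigma\|_m\leq C+b^2d_0.
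\]
For $j=0$, the determinant $J$ vanishes only along $E_1$, which is the preimage of $E_0$. Hence $d_0\leq C-c\log\rho_0$ for some $c>0$ that depends only on $Y_1$, and not on $m$. We may thus take $Y=Y_m$, for any $m$ such that $b^2c\leq\epsilon\,(b+a(m-1))$.
\end{proof}

\subsection{Tensors that are small at the boundary}

\begin{proposition}\label{prop:small}
There is a modification $Y$, with boundary function $\rho$ and logarithmic metric $\omega_Y$, an integer $p\geq1$, and $(pa,pb)$-tensors $\tau_0,\dots,\tau_l$, such that $(\tau_0:\dots:\tau_l)$ embeds $Y$ in $\PP^l$ and, on $V^\circ$,
\begin{align}
\|\tau\|&\leq C\rho\,\|\sigma\|^p,\label{eq:small1}\\
\|\tau\|_{\omega_Y}&\leq C\rho.\label{eq:small2}
\end{align}
\end{proposition}

Inequality (\ref{eq:small1}) compares tensors of the same type, and does not depend on the metric.

\begin{proof}
The bundle $H=g^*\OO(1)$ is big on $Y_0$, and on every modification. Endow it with the Fubini--Study metric, and let $x_0,\dots,x_N$ be its coordinate sections. To a section $s$ of $pH$ we associate the $(pa,pb)$-tensor $(s/x_0^p)\,\sigma_0^{\otimes p}$, whose norm is $|s|\,\|\sigma\|^p$.

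By Kodaira's lemma, for some $k_0\geq1$ there is a non-zero section $s'$ of $k_0H$ that vanishes along $E_0$. Thus $|s'|\leq C\rho_0$. Let $Y$ be given by Proposition~\ref{prop:tower} for $\epsilon=1/(2k_0)$, and let $E$ be its boundary. Let $A$ be very ample on $Y$, and let $t_0,\dots,t_l$ be a basis of its sections. By Kodaira's lemma again, for some $k\geq1$ there is a non-zero section $s''$ of $kk_0H-A$ that vanishes along $E$.

Let $p=2kk_0$, and let $\tau_\alpha$ be the tensor associated to the section $(s')^ks''t_\alpha$ of $pH$. The ratios of the $\tau_\alpha$ are those of the $t_\alpha$, and $\|\tau\|\leq C\rho_0^k\rho\,\|\sigma\|^p$. This gives (\ref{eq:small1}). It also gives (\ref{eq:small2}), since $\|\sigma\|^p_{\omega_Y}\leq C\rho_0^{-k}$.
\end{proof}

\section{The Schwarz lemma and the extension theorem}\label{sec:schwarz}

Here we prove Theorem~\ref{thm:main}. We keep the objects of Proposition~\ref{prop:small}, and denote by $w$ the weight of the $\tau_\alpha$. Let $\BB\subset\CC^n$ be the unit ball, foliated by the levels of $(z_{r+1},\dots,z_n)$. The \emph{coefficient} of a tensor on $\BB$ will be the one relative to the generators $\dd z_1\wedge\dots\wedge\dd z_n$ and $\dd z_1\wedge\dots\wedge\dd z_r$.

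\subsection{Pulling back regular tensors}
A morphism may send a hypersurface into the singular set of $\F$. This does not create poles.

\begin{proposition}\label{prop:pullback}
The pull-back of a regular tensor under a morphism $\varphi:\BB\dashrightarrow V$ is holomorphic.
\end{proposition}

\begin{proof}
The coefficient is meromorphic, so we need only show that it has no pole along a given irreducible hypersurface $\Sigma\subset\BB$. For each model $(X,D)$, the lift $\varphi_X:\BB\dashrightarrow X\setminus D$ is holomorphic at a general point of $\Sigma$. Choose a model for which the order of vanishing of the Jacobian of $\varphi_X$ along $\Sigma$ is minimal, and let $W$ be the Zariski closure of $\varphi_X(\Sigma)$.

Suppose that $W$ has codimension at least two. Take a model $\pi:X'\to X$ in which $\pi^{-1}(W)$ is a divisor. The Jacobian of $\pi$ vanishes on this divisor, which contains $\varphi_{X'}(\Sigma)$. By the chain rule, the order for $X'$ is smaller than that for $X$, a contradiction.

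Thus $W$ has codimension at most one, and is not contained in $\sing(\F)$. A general point of $\Sigma$ is mapped to a regular point of $\F$ in $X\setminus D$. Near the latter, the tensor is a product of holomorphic $n$-forms and of restrictions of holomorphic $r$-forms, and its pull-back is holomorphic.
\end{proof}

\subsection{A K\"ahler metric with conical singularities}
Let $\omega_A$ be the K\"ahler form on $Y\subset\PP^l$ given by $\ddbar\log\sum|t_\alpha|^2$.

\begin{claim}\label{claim:cone}
There is a bounded smooth function $\psi$ on $V^\circ$ such that $\omega=\omega_A+\ddbar\psi$ is a K\"ahler form for which $\|\tau\|_\omega$ is bounded.
\end{claim}

\begin{proof}
Write $\rho=\prod|s_i|$, and let $\beta=1/w$ and $\gamma_i=\partial\log|s_i|^2$. On $V^\circ$,
\[
\ddbar|s_i|^{2\beta}=|s_i|^{2\beta}\bigl(\beta^2\,\ii\gamma_i\wedge\overline{\gamma}_i+\beta\,\ddbar\log|s_i|^2\bigr),
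\]
and $\ddbar\log|s_i|^2$ extends smoothly to $Y$. Let $\psi=\delta\sum|s_i|^{2\beta}$. Since $\rho\leq|s_i|\leq1$, for small $\delta>0$ and some $c>0$ we have
\[
\omega\geq\tfrac12\omega_A+\delta\beta^2\sum|s_i|^{2\beta}\,\ii\gamma_i\wedge\overline{\gamma}_i\geq c\rho^{2\beta}\Bigl(\omega_A+\sum\ii\gamma_i\wedge\overline{\gamma}_i\Bigr).
\]
If $x_i$ is a local equation of the divisor of $s_i$, the form $\gamma_i-\dd x_i/x_i$ is smooth, so the form within the last parentheses is a logarithmic metric. Hence $\omega_Y\leq C\rho^{-2\beta}\omega$. By (\ref{eq:monotone}) and (\ref{eq:small2}), $\|\tau\|^2_\omega\leq C\rho^{2-2\beta w}=C$.
\end{proof}

\subsection{The Schwarz lemma}

\begin{proposition}\label{prop:schwarz}
There is a constant $C$ such that, for every morphism $\varphi:\BB\dashrightarrow V$, the coefficients $f_\alpha$ of the tensors $\varphi^*\tau_\alpha$ are holomorphic and satisfy $|f_\alpha(0)|\leq C$.
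\end{proposition}

\begin{proof}
After replacing $\varphi(z)$ by $\varphi(tz)$, with $t<1$ eventually tending to one, we may suppose that $\varphi$ is defined near the closed ball. By Proposition~\ref{prop:pullback}, the coefficients $h_i$ of the $\varphi^*\sigma_i$ are holomorphic. By (\ref{eq:small1}), on a dense open set,
\begin{equation}\label{eq:coeff}
|f_\alpha|\leq C\,(\rho\circ\varphi)\Bigl(\sum|h_i|^2\Bigr)^{p/2}.
\end{equation}
The $f_\alpha$ are thus locally bounded, and so holomorphic. Let $\Omega$ be the open set where they do not all vanish. On it, $(f_0:\dots:f_l)$ is a holomorphic map to $Y$ that agrees generically with $\varphi$, and, by (\ref{eq:coeff}), it avoids the zeros of $\rho$. Therefore \emph{$\varphi$ is holomorphic on $\Omega$, with values in $V^\circ$}. It is a local biholomorphism there, since $a\geq1$ makes every $f_\alpha$ a holomorphic multiple of its Jacobian.

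Consider the function
\[
\Lambda=(1-|z|^2)^{2w}\exp(\psi\circ\varphi)\sum|f_\alpha|^2,
\]
extended by zero outside $\Omega$. As $\psi$ is bounded, $\Lambda$ is continuous on the closed ball. It attains a positive maximum at some $z_0\in\Omega\cap\BB$, where $\ddbar\log\Lambda\leq0$. With $\omega_{\mathrm{eu}}=\ddbar|z|^2$, this says that, at $z_0$,
\[
\varphi^*\omega\leq-2w\,\ddbar\log(1-|z|^2)\leq\frac{2w}{(1-|z|^2)^2}\,\omega_{\mathrm{eu}}.
\]
The differential of $\varphi$ at $z_0$ is invertible and matches the tangent spaces of the two foliations. From (\ref{eq:monotone}) we obtain
\[
(1-|z_0|^2)^{2w}\sum|f_\alpha(z_0)|^2\leq(2w)^w\,\|\tau\|^2_\omega(\varphi(z_0)).
\]
By Claim~\ref{claim:cone}, $\Lambda(z_0)$ is bounded independently of $\varphi$. So is $\Lambda(0)$, and the result follows from the boundedness of $\psi$.
\end{proof}

\subsection{Extension of morphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
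Let $\varphi:M\setminus Z\dashrightarrow V$ be a morphism. The $\varphi^*\tau_\alpha$ are meromorphic sections, over $M\setminus Z$, of the line bundle $paK_M+pbK_\G$ of $M$.

Near a regular point of $\G$, choose coordinates in which the leaves are the levels of $(z_{r+1},\dots,z_n)$, and a non-zero holomorphic function $h$ vanishing on $Z$. Let $f_\alpha$ be the coefficient of $\varphi^*\tau_\alpha$ in these coordinates. In a smaller neighborhood there is $c>0$ such that, whenever $h(q)\neq0$, the ball of center $q$ and radius $c|h(q)|$ lies in the chart and misses $Z$. Proposition~\ref{prop:schwarz}, applied to $z\mapsto\varphi(q+c|h(q)|z)$, gives
\[
|f_\alpha(q)|\leq C\,|h(q)|^{-w}.
\]
By Riemann's theorem, $h^wf_\alpha$ extends holomorphically. Thus $\varphi^*\tau_\alpha$ is meromorphic on $M\setminus\sing(\G)$ and, by Levi's theorem, on $M$. These sections define a meromorphic map $M\dashrightarrow Y$, whose composition with the birational map $Y\dashrightarrow\overline V$ extends $\varphi$.

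If the source is a foliated variety $(U,\G)$, take for $M$ a smooth projective compactification of $U$. The extension is rational by Chow's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:canonical}]
Bigness is an open condition, so we may take $a$ and $b$ to be integers, with $a\geq1$. All the sections of the multiples of $aK_X+bK_\F$ are regular, and $(X,\F)$ is of adjoint general type.
\end{proof}

\section{Foliations on projective surfaces}\label{sec:surfaces}

In order to prove Theorem~\ref{thm:surfaces}, we will exhibit a transcendental morphism to each of the foliations listed at the end of (F3). This will be enough because \emph{the composition of a transcendental morphism $\varphi:U\dashrightarrow X'$ with a generically finite rational map $\pi:X'\dashrightarrow X$ is transcendental}. Indeed, if $\pi\circ\varphi$ is rational then, for every $h\in\CC(X')$, the meromorphic function $h\circ\varphi$ is algebraic over $\CC(U)$, and is therefore rational.

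Below, $B$ is a smooth projective curve, $B^\circ\subset B$ is an affine open subset, which we shrink as needed, and $g$ is a non-constant regular function on $B^\circ$.

\subsection{Rational and elliptic fibrations}\label{sec:exfib}
A rational fibration is birationally equivalent to $B\times\PP^1\to B$, which is preserved by the transcendental map $(x,y)\mapsto(x,y\exp g(x))$.

For an elliptic fibration, let $\xi$ be a nowhere-vanishing vertical vector field over $B^\circ$, and let $h\not\equiv0$ be a holomorphic function on $B^\circ$ with infinitely many zeros. The time-one map of $h\xi$ preserves the fibration, and is the identity on infinitely many fibers. If it were rational, it would be the identity. But it is a non-trivial translation on the fibers over a small punctured neighborhood of a zero of $h$.

\subsection{Riccati foliations}\label{sec:exric}
Let $\F$ be a Riccati foliation on $B\times\PP^1$. Let $x$ be a coordinate on a disk of $B$ over which $\F$ is transverse to the fibers. Over this disk, choose a holomorphic fiber coordinate $y$ in which $\F$ is given by $\dd y=0$. Remove the fiber $x=0$, and glue back the product of the disk with $\PP^1$, with coordinates $(x,u)$, through
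\[
y=u\exp(1/x).
\]
The result is a holomorphic $\PP^1$-bundle $X'$ over $B$, hence a projective surface. The foliation extends to it as $x^2\,\dd u-u\,\dd x=0$, and is thus algebraic on $X'$. The tautological map from the complement of the new fiber to $B\times\PP^1$ is a morphism. It is transcendental, since $u\exp(1/x)$ is not meromorphic along $x=0$.

\subsection{Turbulent and linear foliations}
The elliptic fibration transverse to a turbulent foliation is isotrivial. After a finite base change, it is birationally equivalent to a product $B\times(\CC/\Lambda)$, where the foliation is given by $\dd y=\eta$ for a rational one-form $\eta$ on $B$. The map $(x,y)\mapsto(x,y+g(x))$ pulls it back to the algebraic foliation $\dd y=\eta-\dd g$. The map is transcendental, because the pull-back of the holomorphic form $\dd y$ has poles, which cannot happen for a rational map between projective manifolds.

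On an abelian surface with the linear foliation $\dd z_2=0$, let $h$ be a non-constant rational function with $\partial h/\partial z_1\not\equiv-1$. The map $(z_1,z_2)\mapsto(z_1+h,z_2)$, defined away from the poles of $h$, is a morphism from the foliation to itself. It is transcendental for the same reason.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The three conditions are birationally invariant, so we may suppose that the singularities are reduced, hence canonical. The third condition implies the second by (F3), and the second implies the first by Theorem~\ref{thm:main}. If the third fails, (F3) and the above constructions show that the first fails too.
\end{proof}

\section{Polynomial foliations of the plane}\label{sec:plane}

Let $\F$ be a polynomial foliation of $\CC^2$, generated by a polynomial vector field $\xi$ with isolated zeros, and let $V$ be the complement of these zeros. In precise terms, $\F$ is \emph{elementary} if $V$ has a model $(X,D)$ with a fibration $X\to\PP^1$, whose general fiber $\Phi$ is rational and satisfies $D\cdot\Phi\leq2$, such that:
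\begin{itemize}
\item either $\F$ is this fibration; or
\item $\F$ is transverse to $\Phi$, and the components of $D$ that meet $\Phi$ are invariant.
\end{itemize}
In Sections~\ref{sec:good} to~\ref{sec:zero} we suppose that \emph{$(V,\F)$ is not of adjoint general type}, and prove that $\F$ is elementary.

\subsection{A good model}\label{sec:good}
By blowing up $\PP^2$ at infinity and over the zeros of $\xi$, we get a model $(X,D)$ with $X\setminus D=V$, where the singularities of $\F$ are reduced, and where $\Delta=D^{\tr}$ is smooth and transverse to $\F$. The pull-back $\ell$ of the line at infinity is nef, is supported in $D$, and has $\ell^2=1$. Let
\[
L=K_\F+\Delta.
\]
A further blow-up preserves the conditions on the singularities and on $\Delta$. It changes each of $K_X+D$ and $L$ into its pull-back plus an effective divisor. For $L$, this follows from Section~\ref{sec:facts}, since the points of $\Delta$ are regular points of $\F$. All the sections of $a(K_X+D)+bL$ are thus regular, and our assumption implies that
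\begin{equation}\label{eq:notbig}
K_X+D+tL\ \text{ is not big for any integer }t\geq0.
\end{equation}

Suppose that $K_\F$ is not pseudoeffective. By (F1), $\F$ is a rational fibration, with general fiber $\Phi$. If $D\cdot\Phi\leq2$, it is elementary. If $D\cdot\Phi\geq3$, let $\pi:X'\to X$ be the normalization of a finite base change over which three points of $D\cap\Phi$ become sections, and let $y\in\CC(X')$ be a fiber coordinate that puts them at $0$, $1$ and $\infty$. As $\pi$ ramifies only along invariant curves, $K_{\pi^*\F}=\pi^*K_\F$. The restrictions to the leaves of $\dd y/y$ and $\dd y/(y-1)$ have no poles along invariant curves, and give two independent sections of $\pi^*L$. Hence $L$ has positive Iitaka dimension.

We may therefore suppose that $L$ is pseudoeffective, with Zariski decomposition $L=P+N$, and that $K_\F$ is pseudoeffective if $P\equiv0$.

\subsection{The case of a non-trivial positive part}
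Suppose that $P\not\equiv0$. By the Hodge index theorem, $P\cdot\ell>0$, and so $P\cdot D>0$. By (\ref{eq:notbig}), $L$ is not big, and $P^2=0$. If $P\cdot(K_X+D)$ were positive then, for large $t$, the divisor $K_X+D+tP$ would have positive square and positive intersection with $\ell$. It would be big, contrary to (\ref{eq:notbig}). Hence
\[
P\cdot K_X\leq-P\cdot D<0.
\]
By Riemann--Roch, $h^0(mP)\geq2$ for $m$ large and divisible. The moving part of $|mP|$ is nef and orthogonal to $P$. By the Hodge index theorem, it is numerically proportional to $P$, and its square is zero. It thus defines a fibration, whose base is $\PP^1$ because $X$ is rational, and whose general fiber $\Phi$ is numerically a positive multiple of $P$.

From $K_X\cdot\Phi<0$ we see that $\Phi$ is rational, and then $D\cdot\Phi\leq-K_X\cdot\Phi=2$. If $\F$ is not this fibration, $K_\F\cdot\Phi$ and $\Delta\cdot\Phi$ are both non-negative. Their sum $L\cdot\Phi$ is zero, so $\F$ is transverse to $\Phi$, and $\Delta$ does not meet $\Phi$. In either case, $\F$ is elementary.

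\subsection{The case of a trivial positive part}\label{sec:zero}
Suppose that $P\equiv0$, and let $K_\F=P_0+N_0$ be the Zariski decomposition. Since $L-(N_0+\Delta)=P_0$ is nef, $N\leq N_0+\Delta$. The relation $0\equiv P_0+(N_0+\Delta-N)$ then forces $P_0\equiv0$ and $N=N_0+\Delta$. Let $X\to X_0$, $S\to X_0$ and $v$ be as in (F2), and let $\Gamma$ be the Galois group.

We first show that \emph{$D$ is invariant}. Otherwise, the image of $\Delta$ in $X_0$ is a curve. Its preimage in $S$ has no invariant component, is displaced by the flow of $v$, and thus has non-negative self-intersection. The pull-back of this curve from $X_0$ to $X$ is then a non-zero $\mathbb{Q}$-divisor with non-negative square, supported in $N$. This is impossible, for the intersection form on the components of $N$ is negative definite.

Let $G$ be the Zariski closure of the flow of $v$ in $\mathrm{Aut}^0(S)$, a connected commutative algebraic group. If its general orbit were a curve, $\F$ would be a fibration on $X$. The general fiber would miss the invariant divisor $D$, and would be a compact curve in $\CC^2$. So $G$ has an open orbit, which we identify with $G$. This orbit is preserved by $\Gamma$. It contains no invariant algebraic curve, since such a curve would be preserved by $G$.

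Outside a finite set, the rational map $q:G\dashrightarrow X$ is \'etale, and takes values in $V$, because the preimage of $D$ would be an invariant curve. By Hartogs's theorem, the coordinates of $\CC^2$ give two algebraically independent regular functions on $G$. Hence $G$ is affine, a product of two factors, each isomorphic to $\CC$ or $\CC^*$. Moreover, $q^*\xi=u\,v$ for a regular function $u$ without zeros on $G$, which is necessarily a constant multiple of a character. Since $q^*\xi$ is invariant by $\Gamma$, this group acts faithfully on the line $\CC u$.

Choose a connected one-dimensional algebraic subgroup $H\subset G$ as follows. If $\Gamma$ is trivial, take any one. Otherwise $u$ is not constant, and we take the identity component of the kernel of its character. In both cases, $\Gamma$ permutes the cosets of $H$, and acts faithfully on the curve $B=G/H$. We have $G\simeq H\times B\subset\PP^1\times B$. By the definition of $G$, the vector field $v$ is not tangent to $H$. Thus it extends to $\PP^1\times B$ as a vector field transverse to the fibers and tangent to the one or two added sections.

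Let $(X',D')$ be a model of $V$ on which the rational map to $B/\Gamma$ becomes a fibration over $\PP^1$. As $\Gamma$ acts faithfully on $B$, the pull-back of this fibration to $B$ is birational, over $B$, to $\PP^1\times B$. Over a Zariski-open subset of $B$, the map $\PP^1\times B\dashrightarrow X'$ is therefore \'etale, and is an isomorphism on each fiber. It sends a general coset of $H$ into $X'\setminus D'$. So $\F$ is transverse to the general fiber of $X'$, which meets $D'$ in at most two points, lying on invariant components. Once again, $\F$ is elementary.

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We have just proved the first assertion. For the second, let $\F$ be elementary, with $(X,D)$ as in the definition.

If $\F$ is the fibration, a base change of degree at most two gives a dominant algebraic morphism $B^\circ\times\CC^*\to V$ that sends fibers to leaves. It suffices to compose it with the first map of Section~\ref{sec:exfib}.

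If $\F$ is Riccati, identify $X$ with $\PP^1\times\PP^1$ outside finitely many fibers, and apply the construction of Section~\ref{sec:exric} at a general fiber. Near this fiber, $D$ consists of at most two levels of $y$, which we may place within $\{y=0\}\cup\{y=\infty\}$. They correspond to levels of $u$, so the closure of the preimage of $D$ in the new surface is an algebraic curve. After removing this curve and finitely many fibers, we get a transcendental morphism with values in $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
The automorphism maps $\sing(\G)$ onto $\sing(\F)$, and so restricts to a morphism from $(\CC^2\setminus\sing(\G),\G)$ to $(V,\F)$. By Theorems~\ref{thm:plane} and~\ref{thm:main}, it is rational. Being injective, it is birational. Both it and its inverse are entire and rational, hence polynomial.
\end{proof}

\end{document}
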